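\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}

\title[Heat kernel bounds for a tagged particle]{A short proof of heat kernel
upper bounds for a tagged particle}
\author{Claude}
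\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the diffusive heat kernel bound of
Giunti, Gu and Mourrat for a tagged particle in the symmetric simple exclusion
process. A Nash inequality is obtained by moving the tag while keeping the set
of occupied sites fixed. No spectral gap, localization or off-diagonal estimate
is needed. We also remove the loss of $t^\varepsilon$ from their pointwise bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Kipnis and Varadhan \cite{KV} proved that a tagged particle in the symmetric
simple exclusion process on $\Z^d$, $d\ge2$, converges to Brownian motion when
the other particles start at equilibrium. In the parallel theory of random
walks in random environments, finer results usually rest on heat kernel bounds.
Such bounds are available even when the environment is degenerate and changes
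in time \cite{MO}. A tagged particle falls outside that framework because it
acts on its own environment.

The diffusive bound for the tagged particle is due to Giunti, Gu and Mourrat
\cite{GGM}, and theirs is the only proof we know. It builds on the method of
Janvresse, Landim, Quastel and Yau \cite{JLQY} for the relaxation of
conservative systems. For the exclusion process without a tag, relaxation was
derived from a Nash-type inequality by Bertini and Zegarlinski \cite{BZ}; see
\cite{GY} for recent progress and further references.

The purpose of this paper is to give an elementary proof of the main theorem
of~\cite{GGM}. Fix $d\ge2$ and $\rho\in(0,1)$. Let $\X_t$ be the position of
the tagged particle, and let $\PP_{(X,\eta)}$ be the law of the process started
from the configuration $\eta$ with the tag at $X$. Under
$\la\,\cdot\mid X=0\ra_\rho$, the tag is at the origin and every other site is
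occupied independently with probability $\rho$.

\begin{theorem}[Heat kernel bound {\cite[Theorem~1.1]{GGM}}]\label{t.main}
Let $p\ge2$. There is $C(d,\rho,p)<\infty$ such that, for all $t>0$,
\begin{equation}\label{e.main}
\sum_{x\in\Z^d}\la\big(\PP_{(X,\eta)}[\X_t=x]\big)^p\;\middle|\;X=0\ra_\rho
\le C\,t^{(1-p)\frac d2}.
\end{equation}
\end{theorem}

The following consequence appears in \cite[Corollary~1.2]{GGM} with
$\frac d2-\varepsilon$ in place of $\frac d2$. By the central limit theorem,
the exponent $\frac d2$ cannot be improved.

\begin{corollary}\label{c.main}
Let $p\ge1$. There is $C(d,\rho,p)<\infty$ such that, for all $x\in\Z^d$ and
$t>0$,
\[
\la\big(\PP_{(X,\eta)}[\X_t=x]\big)^p\;\middle|\;X=0\ra_\rho^{1/p}
\le C\,t^{-\frac d2}.
\]
\end{corollary}

\subsection{Sketch of proof for the simple random walk}\label{ss.sketch}

Let $u\ge0$ be a function on $\Z^d$ with sum $1$. Put $Q=\{1,\dots,\ell\}^d$
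and $K=\ell^d/2$. At most $K$ sites have $u>1/K$. So if $u(x)>2/K$, then
$u(x+z)\le u(x)/2$ for at least $K$ values of $z\in Q$. Hence, for every $x$,
\[
u(x)^2\le\frac2K\,u(x)+\frac4K\sum_{z\in Q}\big(u(x+z)-u(x)\big)^2 .
\]
A translation by $z$ is a product of at most $d\ell$ unit translations, so
summing over $x$ gives
\[
\sum u^2\le C\ell^{-d}+C\ell^2\sum|\nabla u|^2 .
\]
This is Nash's inequality \cite{Nash}. The idea of comparing a function with
its translates comes from Coulhon and Saloff-Coste \cite{CSC}. If $u=u_t$ is
the heat kernel, the last sum is a multiple of $-\partial_t\sum u_t^2$. Taking
$\ell$ to be a small multiple of $\sqrt t$, as in \cite[Section~1.2]{GGM},
yields $\sum u_t^2\le Ct^{-d/2}$.

\subsection{The case of the exclusion process}

Consider now $u_t(x,\eta)=\PP_{(x,\eta)}[\X_t=0]$. Two particles cannot both be
at the origin at time $t$. Therefore, \emph{for every single configuration}
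$\eta$,
\[
\sum_{y\,:\,\eta(y)=1}u_t(y,\eta)\le1 .
\]
This observation lets us repeat the argument above with $\eta$ held fixed. We
only need to compare $u_t(x,\eta)$ with $u_t(x+z,\eta)$ when $x+z$ is occupied.
If $x-z$ is empty, this one hole suffices to exchange the particles at $x$ and
$x+z$, and to put everything else back, in $O(\ell)$ jumps. The number of
$z\in Q$ with $x+z$ occupied and $x-z$ empty is binomial, so it is of order
$\ell^d$ with overwhelming probability.

In \cite{GGM}, the solution is instead compared with its conditional
expectation given the numbers of particles in a family of boxes. That requires
spectral gap inequalities with and without a tag, a localization estimate based
on a Carne--Varopoulos bound, and a study of the conditioned measures. Keeping
$\eta$ fixed removes all of these steps. The spectral gap and
Carne--Varopoulos theorems of \cite{GGM} have their own interest; we neither
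use nor reprove them.

Path arguments for exclusion dynamics are classical \cite{Qua,DSC}, and so is
the use of holes to carry a tagged particle \cite{Spohn,BT}. Our path is a
variant of the one in \cite[Section~3]{GGM}, which exchanges two neighboring
particles with the help of the two nearest holes. Since our hole is at a
prescribed position, we never have to count how often an edge is used.

\subsection{Outline of the paper}

Section~\ref{s.notation} fixes notation and reduces the problem to a finite
Markov chain. Section~\ref{s.path} bounds the cost of moving the tag.
Section~\ref{s.proof} proves the Nash inequality and deduces the decay.

\section{Notation and reformulation}\label{s.notation}

The process lives on $\Z^d$ or on the torus $\T_N=(\Z/N\Z)^d$, with $N\ge3$
odd. Its state space $\Omega$ consists of the pairs $\omega=(x,\eta)$, where
$\eta$ is a $\{0,1\}$-valued configuration and $x$ is a site with $\eta(x)=1$.
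We write $(X,\eta)$ for the canonical variable. For a nearest-neighbor edge
$e$, let $\omega^e=(x^e,\eta^e)$ be the state obtained by exchanging the
contents of the endpoints of $e$, tag included. With $f^e(\omega)=f(\omega^e)$,
the generator is
\[
\L f=\sum_e a_e\,(f^e-f),\qquad a_e=\1_{\{\eta^e\ne\eta\}} .
\]
We use Harris's graphical construction \cite{Har}. The edges carry independent
Poisson clocks of rate one. When the clock of $e$ rings and exactly one
endpoint of $e$ is occupied, the particle there crosses $e$.

Unless stated otherwise, we work on $\T_N$, so that $\Omega$ is finite. Let
$\la\,\cdot\mid x\ra$ be the expectation under which $X=x$ and the variables
$(\eta(y))_{y\ne x}$ are independent Bernoulli$(\rho)$. Define a measure $\mu$
on $\Omega$ by
\[
\int f\,\d\mu=\sum_{x\in\T_N}\la f\mid x\ra ,
\]
and let $\|\cdot\|_p$ be the norm of $L^p(\mu)$. The $\mu$-measure of a state
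depends only on its number of particles. In particular, the involution
$\omega\mapsto\omega^e$ preserves both $\mu$ and $a_e$, whence
\begin{equation}\label{e.ibp}
\int g\,\L f\,\d\mu=-\frac12\sum_e\int a_e\,(f^e-f)(g^e-g)\,\d\mu .
\end{equation}
Thus $P_t=e^{t\L}$ is symmetric in $L^2(\mu)$. We set
\[
\Gamma f=\sum_e a_e\,(f^e-f)^2,\qquad \cE(f)=\int\Gamma f\,\d\mu .
\]

The object of study is
\[
u_t(x,\eta)=P_t\1_{\{X=0\}}(x,\eta)=\PP_{(x,\eta)}[\X_t=0].
\]
Let $A\subseteq\Omega$ be invariant under the translations of the torus, which
act on $x$ and $\eta$ together. Translating by $-x$ shows that
$\la\1_Au_t^p\mid x\ra=\la\1_A(\PP_{(X,\eta)}[\X_t=-x])^p\mid 0\ra$. Summing
over $x$, we get, for $p\ge1$,
\begin{equation}\label{e.transl}
\int_A u_t^p\,\d\mu
=\sum_{x\in\T_N}\la\1_A\big(\PP_{(X,\eta)}[\X_t=x]\big)^p\;\middle|\;0\ra .
\end{equation}
For $A=\Omega$, the right side is the periodic version of the sum in
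\eqref{e.main}. We will prove the following bound, whose constant does not
depend on $N$.

\begin{theorem}\label{t.torus}
Let $p\ge2$. There is $C(d,\rho,p)<\infty$ such that, for all $N$ and all
$0<t\le N^2$,
\[
\|u_t\|_p^p\le C\,t^{(1-p)\frac d2}.
\]
\end{theorem}

\begin{proof}[Proofs of Theorem~\ref{t.main} and Corollary~\ref{c.main} from
Theorem~\ref{t.torus}]
Fix $t>0$ and a configuration $\eta$ on $\Z^d$ with $\eta(0)=1$. Identify
$\T_N$ with the box of side $N$ centered at $0$. Run the periodic process,
whose law we denote here by $\PP^N$, with the same initial values and clocks
inside the box, and with fresh clocks on the edges that wrap around.

Cut $[0,t]$ into finitely many intervals, so short that the edges of $\Z^d$
ringing in any one of them form a subcritical percolation. During each
interval, the finite clusters of these edges evolve separately. Almost surely,
the tagged trajectory up to time $t$ is therefore determined by the initial
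values and clocks in a finite region, and it agrees with the periodic one for
all large $N$. Hence, for every $x\in\Z^d$,
\[
\lim_{N\to\infty}\PP^N_{(0,\eta)}[\X_t=x]=\PP_{(0,\eta)}[\X_t=x].
\]
Theorem~\ref{t.main} follows from Theorem~\ref{t.torus}, \eqref{e.transl} and
Fatou's lemma.

For the corollary, we return to the torus and put $v_x=P_t\1_{\{X=x\}}$. This
is a translate of $u_t$, so it has the same norms. Jensen's inequality, the
symmetry of $P_t$ and H\"older's inequality give, for $p\ge1$,
\begin{align*}
\la\big(\PP_{(X,\eta)}[\X_{2t}=x]\big)^p\;\middle|\;0\ra
&=\int\1_{\{X=0\}}\,(P_tv_x)^p\,\d\mu
\le\int\1_{\{X=0\}}\,P_t(v_x^p)\,\d\mu\\
&=\int v_0\,v_x^p\,\d\mu\le\|u_t\|_{p+1}^{p+1}.
\end{align*}
By Theorem~\ref{t.torus}, this is at most $Ct^{-pd/2}$ once $N^2\ge t$. We
conclude by letting $N\to\infty$ as before.
\end{proof}

The version for local initial data, \cite[Theorem~2.1]{GGM}, follows from
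Theorem~\ref{t.main} by the triangle inequality. Indeed, a local function is
dominated by a multiple of a finite sum of indicators $\1_{\{X=y\}}$. Our
constants depend on $\rho$ through $\rho(1-\rho)$. We do not address the
uniformity as $\rho\to0$ mentioned in a comment after that theorem.

\section{Moving the tag}\label{s.path}

For an integer $1\le\ell<N/2$, let $Q_\ell=\{1,\dots,\ell\}^d$. For
$z\in Q_\ell$, let
\[
A_z=\{(x,\eta)\in\Omega\ :\ \eta(x-z)=0,\ \eta(x+z)=1\}.
\]
For $f:\Omega\to\R$, define $D_zf(x,\eta)=f(x+z,\eta)-f(x,\eta)$ on $A_z$, and
$D_zf=0$ outside~$A_z$. The two terms involve the same configuration $\eta$.

\begin{proposition}[Cost of moving the tag]\label{p.path}
For all $z\in Q_\ell$ and $f:\Omega\to\R$,
\[
\int(D_zf)^2\,\d\mu\le(12d\ell)^2\,\cE(f).
\]
\end{proposition}

\begin{proof}
Call an exchange $\omega\mapsto\omega^e$ \emph{admissible} unless $e$ joins the
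tagged particle to another particle. For an admissible exchange, either
$a_e(\omega)=1$ or $\omega^e=\omega$. In both cases,
\begin{equation}\label{e.onestep}
\big(f(\omega^e)-f(\omega)\big)^2\le\Gamma f(\omega).
\end{equation}

\smallskip
\emph{Step 1.} We find edges $e_1,\dots,e_m$, depending only on $z$, with
$m\le12d\ell$ and the following property. Starting from any $(x,\eta)\in A_z$,
the successive exchanges across $x+e_1,\dots,x+e_m$ are admissible and lead to
$(x+z,\eta)$.

By translation, we may take $x=0$. Let $n=z_1+\dots+z_d\le d\ell$. Fix a path
from $-z$ to $z$ through $0$, each of whose $2n$ steps increases one coordinate
by one. Its sites are distinct because $2\ell<N$. Read their contents as a
word, writing $\circ$ for a hole, $\bullet$ for an untagged particle and $*$
for the tagged one. The initial word is ${\circ}\,U\,{*}\,V\,{\bullet}$, where
$U$ and $V$ have $n-1$ letters each. Three operations are available, for
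arbitrary $a,b\in\{\circ,\bullet\}$:
\[
\text{(i)}\ \ ab\to ba,\qquad
\text{(ii)}\ \ {*}\,{\circ}\to{\circ}\,{*},\qquad
\text{(iii)}\ \ a\,{*}\,b\to b\,{*}\,a .
\]
Each of (i) and (ii) is one admissible exchange. For (iii), since $d\ge2$, the
sites of $a$ and $b$ are joined by a self-avoiding path $y_0,\dots,y_k$ with
$k\le4$ that goes around the tagged site. Exchange across
$y_0y_1,\dots,y_{k-1}y_k$, and then across $y_{k-2}y_{k-1},\dots,y_0y_1$. These
$2k-1\le7$ exchanges are admissible. They swap $a$ and $b$ and restore every
other site.

Combining (iii) and (ii), the pair ${\circ}\,{*}$ can overtake any letter in at
most $8$ exchanges:
${\circ}\,{*}\,b\to b\,{*}\,{\circ}\to b\,{\circ}\,{*}$. Now perform
\[
{\circ}\,U\,{*}\,V\,{\bullet}
\ \longrightarrow\ U\,{\circ}\,{*}\,V\,{\bullet}
\ \longrightarrow\ U\,V\,{\bullet}\,{\circ}\,{*}
\ \longrightarrow\ {\circ}\,U\,{\bullet}\,V\,{*}\,.
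\]
The first arrow uses (i) $n-1$ times. The second consists of $n$ overtakings.
The third uses (i) $2n-1$ times to bring $\circ$ back to the left end, and then
$n-1$ times to move $\bullet$ across $V$. The final state is $(z,\eta)$. We
have made at most $12n$ exchanges, across edges that do not depend on the
letters of $U$ and $V$.

\smallskip
\emph{Step 2.} For every $\omega=(x,\eta)\in\Omega$ and $0\le k\le m$, let
$T_k\omega$ be the result of the exchanges across $x+e_1,\dots,x+e_k$, whether
or not they are admissible. The tag of $T_k\omega$ is at $x+w_k$, where $w_k$
does not depend on $\omega$. From $T_k\omega$ we can thus recover $x$, and then
undo the exchanges. So $T_k$ is a bijection of the finite set $\Omega$. As it
preserves the number of particles, it preserves $\mu$.

For $\omega\in A_z$, Step~1, the Cauchy--Schwarz inequality and
\eqref{e.onestep} give
\[
\big(D_zf(\omega)\big)^2
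\le m\sum_{k=1}^m\big(f(T_k\omega)-f(T_{k-1}\omega)\big)^2
\le m\sum_{k=1}^m\Gamma f(T_{k-1}\omega).
\]
The integral of the right side over all of $\Omega$ equals $m^2\cE(f)$.
\end{proof}

\section{Proof of the main result}\label{s.proof}

We first reduce Theorem~\ref{t.torus} to the following estimate.

\begin{proposition}[Nash inequality]\label{p.nash}
Let $p\ge2$. There is $C_0(d,\rho,p)<\infty$ such that, for all $t\ge0$ and all
integers $1\le\ell<N/2$,
\[
\|u_t\|_p^p\le C_0\Big(\ell^2\,\cE\big(u_t^{p/2}\big)+\ell^{(1-p)d}\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.torus} from Proposition~\ref{p.nash}]
Let $F(s)=\|u_s\|_p^p$. By \eqref{e.transl}, we have $F\le1$. For $a\ge b\ge0$,
the Cauchy--Schwarz inequality gives the Stroock--Varopoulos inequality
\[
\big(a^{p/2}-b^{p/2}\big)^2=\Big(\frac p2\int_b^ar^{\frac p2-1}\,\d r\Big)^2
\le\frac{p^2}{4(p-1)}\,(a-b)\big(a^{p-1}-b^{p-1}\big).
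\]
Since $\frac{p^2}{4(p-1)}\le\frac p2$, it follows from \eqref{e.ibp} that
\[
-F'(s)=\frac p2\sum_e\int a_e\,(u_s^e-u_s)\big((u_s^e)^{p-1}-u_s^{p-1}\big)\,\d\mu
\ge\cE\big(u_s^{p/2}\big).
\]
Put $\alpha=(p-1)\frac d2$, and fix $\delta\in(0,\frac18]$ with
$4C_0\delta^2\le\frac1{\alpha+1}$. For $\delta^{-2}\le s\le N^2$, the integer
$\ell=\lceil\delta\sqrt s\rceil$ satisfies
$\delta\sqrt s\le\ell\le2\delta\sqrt s<N/2$. Proposition~\ref{p.nash} then
yields
\[
F(s)\le-\frac{s}{\alpha+1}\,F'(s)+C_0\,\delta^{-2\alpha}s^{-\alpha}.
\]
Equivalently, $(s^{\alpha+1}F)'\le(\alpha+1)C_0\,\delta^{-2\alpha}$. For
$\delta^{-2}\le t\le N^2$, we integrate from $\delta^{-2}$ to~$t$ and use
$F\le1$ to obtain
\[
F(t)\le\big(1+(\alpha+1)C_0\big)\,\delta^{-2\alpha}\,t^{-\alpha}.
\]
For $t\le\delta^{-2}$, this bound holds because $F\le1$.
\end{proof}

The Nash inequality rests on two forms of conservation of mass.

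\begin{lemma}\label{l.mass}
For every $t\ge0$, every configuration $\eta$ and every translation-invariant
set $A\subseteq\Omega$,
\begin{equation}\label{e.mass}
\sum_{y\,:\,\eta(y)=1}u_t(y,\eta)\le1
\qquad\text{and}\qquad
\int_Au_t\,\d\mu=\la\1_A\mid0\ra .
\end{equation}
\end{lemma}

\begin{proof}
Run the graphical construction from $\eta$ and follow all the particles at
once. The one starting from $y$ is at the origin at time $t$ with probability
$u_t(y,\eta)$. By the exclusion rule, these events are disjoint as $y$ varies.
This proves the inequality. The identity is \eqref{e.transl} with $p=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.nash}]
Write $u=u_t$ and $f=u^{p/2}$, and set
\[
\theta=\rho(1-\rho),\qquad K=\frac{\theta\ell^d}{4},\qquad
W=\sum_{z\in Q_\ell}\1_{A_z}.
\]
We claim that, at every point $(x,\eta)$ of $\Omega$,
\begin{equation}\label{e.pointwise}
u^p\le\Big(\frac2K\Big)^{p-1}u+\1_{\{W<2K\}}\,u
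+\frac4K\sum_{z\in Q_\ell}(D_zf)^2 .
\end{equation}
If $u\le2/K$, the first term on the right is enough. If $W<2K$, the second is
enough, since $u\le1$. Suppose then that $u(x,\eta)>2/K$ and $W(x,\eta)\ge2K$.
The sites $x+z$, for those $z\in Q_\ell$ with $(x,\eta)\in A_z$, are distinct
and occupied, and there are at least $2K$ of them. By the first part of
\eqref{e.mass}, at most $K$ of them satisfy $u(x+z,\eta)>1/K$. So at least $K$
of them satisfy
\[
u(x+z,\eta)\le\frac1K\le\frac12\,u(x,\eta).
\]
For each of these, $f(x+z,\eta)\le\frac12f(x,\eta)$ because $p\ge2$, and hence
$(D_zf)^2\ge\frac14u^p$ at $(x,\eta)$. This proves \eqref{e.pointwise}.

The function $W$ is translation invariant. The sites $\pm z$, $z\in Q_\ell$,
are distinct and nonzero. Under $\la\,\cdot\mid0\ra$, the variable $W$ is
therefore binomial with parameters $\ell^d$ and~$\theta$, and has mean $4K$. By
the second part of \eqref{e.mass}, we have $\int u\,\d\mu=1$ and
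\[
\int_{\{W<2K\}}u\,\d\mu=\la\1_{\{W<2K\}}\mid0\ra
\le e^{2K}\la e^{-W}\mid0\ra
\le e^{2K-4K(1-1/e)}\le e^{-K/2}.
\]
Integrating \eqref{e.pointwise} and applying Proposition~\ref{p.path} to each
of the $\ell^d$ values of $z$, we arrive at
\[
\|u\|_p^p\le\Big(\frac2K\Big)^{p-1}+e^{-K/2}
+\frac{16}{\theta}\,(12d\ell)^2\,\cE(f).
\]
Since $e^{-K/2}\le C(p)K^{1-p}$ and $K=\theta\ell^d/4$, this is the desired
inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} L.~Bertini and C.~Toninelli. Exclusion processes with degenerate
rates: convergence to equilibrium and tagged particle. \emph{J. Stat. Phys.}
117 (2004), 549--580.

\bibitem{BZ} L.~Bertini and B.~Zegarlinski. Coercive inequalities for Kawasaki
dynamics. The product case. \emph{Markov Process. Related Fields} 5 (1999),
125--162.

\bibitem{CSC} T.~Coulhon and L.~Saloff-Coste. Isop\'erim\'etrie pour les
groupes et les vari\'et\'es. \emph{Rev. Mat. Iberoamericana} 9 (1993),
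293--314.

\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste. Comparison theorems for
reversible Markov chains. \emph{Ann. Appl. Probab.} 3 (1993), 696--730.

\bibitem{GGM} A.~Giunti, Y.~Gu and J.-C. Mourrat. Heat kernel upper bounds for
interacting particle systems. \emph{Ann. Probab.} 47 (2019), 1056--1095.
arXiv:1609.02527.

\bibitem{GY} C.~Gu and L.~Yang. Relaxation to equilibrium of conservative
dynamics II: non-gradient exclusion processes. arXiv:2509.20797.

\bibitem{Har} T.~E. Harris. Nearest-neighbor Markov interaction processes on
multidimensional lattices. \emph{Adv. Math.} 9 (1972), 66--89.

\bibitem{JLQY} E.~Janvresse, C.~Landim, J.~Quastel and H.-T. Yau. Relaxation to
equilibrium of conservative dynamics. I. Zero-range processes. \emph{Ann.
Probab.} 27 (1999), 325--360.

\bibitem{KV} C.~Kipnis and S.~R.~S. Varadhan. Central limit theorem for
additive functionals of reversible Markov processes and applications to simple
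exclusions. \emph{Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{MO} J.-C. Mourrat and F.~Otto. Anchored Nash inequalities and heat
kernel bounds for static and dynamic degenerate environments. \emph{J. Funct.
Anal.} 270 (2016), 201--228.

\bibitem{Nash} J.~Nash. Continuity of solutions of parabolic and elliptic
equations. \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{Qua} J.~Quastel. Diffusion of color in the simple exclusion process.
\emph{Comm. Pure Appl. Math.} 45 (1992), 623--679.

\bibitem{Spohn} H.~Spohn. Tracer diffusion in lattice gases. \emph{J. Stat.
Phys.} 59 (1990), 1227--1239.

\end{thebibliography}

\end{document}
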